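\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{prp}[tm]{Proposition}
\newtheorem{cy}[tm]{Corollary}
\newtheorem{df}[tm]{Definition}
\newtheorem{rem}[tm]{Remark}
\newtheorem{ques}{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{sumA}{Theorem A (summary)}
\newtheorem*{sumB}{Theorem B (summary)}
\newtheorem*{sumC}{Theorem C (summary)}

\begin{document}
\title{Dense Isometry Groups of Rigid Geometric Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study uniform limits of isometries of geometric structures which are
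rigid in the sense of Gromov. For Riemannian metrics, affine connections
and parabolic geometries such limits are again isometries, and uniform
convergence implies smooth convergence. We prove that rigidity alone implies
neither statement. There is a real-analytic rigid geometric structure on the
circle whose isometry group is dense in the group of all
orientation-preserving homeomorphisms. The structure is $3$-rigid, and we
show that no smaller order of rigidity is compatible with density. We also
construct an analytic, unimodular, rigid structure of order one on the
three-torus whose isometries converge uniformly both to translations which
are not isometries and to homeomorphisms which are not Lipschitz. These
structures are not of algebraic type.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{A conceptual overview}
Preserving a geometric structure is a condition on the derivatives of a
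map, and uniform convergence gives no control over derivatives.
Nevertheless, groups of isometries are usually closed under uniform limits.
For Riemannian metrics this goes back to Myers and Steenrod~\cite{MS}. The
corresponding results are due to Nomizu~\cite{Nomizu} for affine
connections, to Ferrand~\cite{Ferrand} for conformal structures, and to
Schoen~\cite{Schoen} for strictly pseudoconvex CR structures. By the
Eliashberg--Gromov theorem, even the group of symplectomorphisms is
$C^0$-closed in the group of diffeomorphisms.

Except for the last one, these structures are \emph{rigid}: an isometry is
determined by a finite jet at one point. Gromov~\cite{Gromov} made this
property into a general definition. He showed that the isometry group of a
$k$-rigid structure is a Lie group in the $C^k$ topology. Frances and
Melnick~\cite[\S1]{FM} raise the question whether the derivatives can be
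removed from this statement.

\begin{ques}\label{quesMain}
Is the isometry group of a rigid geometric structure a Lie group in the
compact-open topology? Is it closed in the group of homeomorphisms?
\end{ques}

They answer both parts affirmatively for parabolic geometries.
Erickson~\cite{Erickson} recently proved that the automorphism groups of all
Cartan geometries with a given effective model $(G,H)$ are closed in the
homeomorphism group if and only if the adjoint image of $H$ is closed in
$\mathrm{GL}(\mathfrak g)$.

We show that for rigid structures in Gromov's sense both answers are
negative, already for real-analytic structures on closed manifolds. The
failure is as large as it can be: the isometry group can be dense.

\subsection{Main results}
The definitions are recalled in \S\ref{ssStructures}. Groups of
homeomorphisms carry the compact-open topology, which we call the $C^0$
topology. A subscript $+$ means that the orientation is preserved.

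\paragraph{\textbf{Density.}}
Our main result concerns the circle.

\begin{sumA}
There is a real-analytic $3$-rigid geometric structure on $S^1$ whose
isometry group is a $C^0$-dense subgroup of $\Homeo_+(S^1)$.
\end{sumA}

The isometry group is countable, and it is discrete in the $C^3$ topology.
In the $C^0$ topology it is not locally compact, and it is closed neither in
$\Homeo(S^1)$ nor in $\Diff(S^1)$. The full statement is proved in
\S\ref{ssThmA}. Taking products gives examples in every dimension; see
Corollary~\ref{cyProducts}.

\paragraph{\textbf{The order of rigidity.}}
The number three in Theorem~A is optimal.

\begin{sumB}
If a smooth geometric structure on $S^1$ is $k$-rigid with $k\leq2$, then
its orientation-preserving isometries are not dense in $\Homeo_+(S^1)$.
\end{sumB}

\paragraph{\textbf{Unimodular structures.}}
The group of Theorem~A preserves no probability measure. An invariant volume
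form does not restore closedness, even for structures of order one.

\begin{sumC}
There is a real-analytic, unimodular, $1$-rigid geometric structure on $T^3$
whose isometry group is countable and has as its $C^0$-closure a two-torus
of homeomorphisms. This torus contains translations which are not
isometries, and homeomorphisms which are not Lipschitz.
\end{sumC}

Theorems B and C are proved in \S\ref{secOrder}.

\begin{rem}
Two limitations should be kept in mind.
\begin{enumerate}
\item Gromov distinguishes general geometric structures from those of
\emph{algebraic type}, for which the target of the structure is an algebraic
variety with an algebraic action. Our examples belong to the general class,
and we make no claim about Question~\ref{quesMain} for algebraic type. A
structure as in Theorem~A cannot be of algebraic type. Indeed, Gromov's
open-dense orbit theorem~\cite[3.3.A]{Gromov} would make it locally
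homogeneous on an open set, whereas the orbits of its local isometries are
countable.
\item We obtain density in the full homeomorphism group only in dimension
one. We do not know whether the isometry group of a rigid structure can be
$C^0$-dense in $\Diff_0(M)$ when $\dim M\geq2$.
\end{enumerate}
\end{rem}

\subsection{Proof overview}
A countable group which acts freely and properly on the bundle of $k$-frames
is the isometry group of a tautological rigid structure. For Theorem~A we
therefore need a dense group of circle diffeomorphisms in which all but
finitely many elements have a large $3$-jet \emph{at every point}.

We add free generators one at a time, following Klein's combination
argument; see~\cite{Maskit}. The graph of a new generator is a staircase
with rounded corners which follows the graph of a prescribed homeomorphism.
Along the orbit of a point, a reduced word first expands and then contracts.
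The two effects can cancel, so the first derivative alone does not give
properness.

The higher derivatives are controlled by a separation of scales. The
nonlinearity and the Schwarzian derivative together form a cocycle with
values in a group of similarities of a plane. For a contracting word this
cocycle is a geometric series, dominated by the term of its first letter. We
give a generator and its inverse distinct leading terms, and the difference
between them is magnified by the expansion. At a corner of the staircase the
leading term has to travel to infinity without meeting the values produced
by the other words. This is possible because the closure of the set of their
nonlinearities has measure zero, and it is the step which requires third
derivatives.

\subsection{Organization of the paper}
Section~\ref{secBasics} reviews rigid structures and the cocycle just
mentioned. Section~\ref{secStair} constructs the staircases.
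Section~\ref{secComb} carries out the inductive step and proves Theorem~A.
Section~\ref{secOrder} proves Theorems~B and~C.

\section{Basics}\label{secBasics}

\subsection{Notation and conventions}
Manifolds are Hausdorff and second countable, and $M$ is connected of
dimension $n$. We write $S^1=\bR/\bZ$ and denote by $|I|$ the length of an
arc $I$. Maps of $S^1$ are identified with their lifts to $\bR$ when this is
convenient. For a countable group $\Gamma$, the notation $\gamma\to\infty$
means that $\gamma$ leaves every finite subset of $\Gamma$.

\subsection{Rigid geometric structures}\label{ssStructures}
We follow~\cite{Gromov}. For $k\geq1$ let $F^k(M)$ be the bundle of $k$-jets
at $0$ of diffeomorphisms from neighborhoods of $0\in\bR^n$ into $M$. It is
a principal bundle for the group $D^k$ of $k$-jets of diffeomorphism germs of
$(\bR^n,0)$. Diffeomorphisms of $M$ act on $F^k(M)$, commuting with $D^k$.

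A \emph{geometric structure of order $k$} is a smooth $D^k$-equivariant map
\[
\phi\colon F^k(M)\longrightarrow\Sigma
\]
to a manifold with a smooth action of $D^k$. It is \emph{real-analytic} if
all these data are, and \emph{unimodular} if it determines a volume form,
that is, if the map $F^k(M)\to\bR$ associated with some volume form factors
through $\phi$. An \emph{isometry} is a diffeomorphism $f$ with
$\phi(fb)=\phi(b)$ for all frames $b$. The isometries form the group
$\Isom(M,\phi)$.

A frame $\beta=j_0^{k+1}\psi$ over $b=j_0^k\psi$ determines a linear map
\[
\iota(\beta)\colon\bR^n\longrightarrow T_bF^k(M),
\qquad
\iota(\beta)=d_0\bigl(v\mapsto j_0^k\psi(v+\cdot\,)\bigr).
\]
Its image is complementary to the tangent space of the $D^k$-orbit. In local
coordinates, the fiber of $F^{k+1}(M)\to F^k(M)$ over $b$ is the affine
space of derivatives of $\psi$ of order $k+1$, and $\iota$ is affine and
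injective on it. The \emph{prolongation} of $\phi$ is
\[
\phi^1(\beta)=d\phi_b\circ\iota(\beta)\in\Hom(\bR^n,T_{\phi(b)}\Sigma).
\]
It is a structure of order $k+1$ with the same isometries. By prolonging, a
structure of order at most $k$ may be regarded as one of order $k$.

\begin{df}
A structure $\phi$ of order $k$ is \emph{$k$-rigid} if $\phi^1$ is injective
on every fiber of $F^{k+1}(M)\to F^k(M)$.
\end{df}

This is Gromov's condition that an isometric $(k+1)$-jet be determined by
its $k$-jet. The next construction is elementary, and we do not claim it as
new.

\begin{prp}[Tautological structures]\label{prpTaut}
Let $\Gamma$ be a countable group of real-analytic diffeomorphisms of $M$
which, as a discrete group, acts freely and properly on $F^k(M)$. Then the
projection
\[
\phi_\Gamma\colon F^k(M)\longrightarrow\Gamma\backslash F^k(M)
\]
is a real-analytic $k$-rigid structure with isometry group $\Gamma$. Every
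local isometry with connected domain is the restriction of an element of
$\Gamma$. If $\Gamma$ preserves a volume form, then $\phi_\Gamma$ is
unimodular.
\end{prp}

\begin{proof}
The quotient is an analytic manifold, the action of $D^k$ descends to it,
and $\phi_\Gamma$ is a covering map. Since $d\phi_\Gamma$ is injective and
$\iota$ is injective on fibers, $\phi_\Gamma$ is $k$-rigid.

Let $f$ be an isometry defined on a connected open set $W$. For
$b\in F^k(W)$ there is a unique $\gamma(b)\in\Gamma$ with $fb=\gamma(b)b$.
Because $\phi_\Gamma$ is a covering, $\gamma(b)$ is locally constant. A
component of $F^k(W)$ surjects onto $W$, so $f$ is the restriction of one
element of $\Gamma$. The last assertion follows from the definition.
\end{proof}

In the opposite direction we have the following result of
Gromov~\cite[\S1.5]{Gromov}. We include a proof, since the precise order
matters for Theorem~B.

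\begin{prp}\label{prpGromov}
If $\phi$ is $k$-rigid, then $\Isom(M,\phi)$ preserves a Riemannian metric
on $F^k(M)$.
\end{prp}

\begin{proof}
Choose a Riemannian metric on $\Sigma$. On the fiber over $b$, the map
$\phi^1$ is an injective affine map into the Euclidean space
$\Hom(\bR^n,T_{\phi(b)}\Sigma)$. Hence a unique frame $\beta(b)$ in this
fiber minimizes the norm of $\phi^1$. The section $b\mapsto\beta(b)$ is
smooth and commutes with isometries. The $n$ vector fields given by
$\iota(\beta(b))$, together with the fundamental vector fields of $D^k$,
form an invariant framing of $F^k(M)$. Declare this framing orthonormal.
\end{proof}

\subsection{The third-order cocycle}
For $f\in\Diff_+(S^1)$ put
\[
Nf=\frac{f''}{f'},\qquad Sf=(Nf)'-\tfrac12(Nf)^2,\qquad Jf=(Nf,Sf).
\]
For $c=(c_1,c_2)\in\bR^2$ and $\lambda>0$ write
\[
\lambda\cdot c=(\lambda c_1,\lambda^2c_2),
\qquad
\|c\|=|c_1|+|c_2|^{1/2}.
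\]
Then $\|c-\tilde c\|$ is a metric and $\|\lambda\cdot c\|=\lambda\|c\|$.
All balls in $\bR^2$ are closed balls of positive radius for this metric. A
map with $Nf\equiv a$ has $Jf\equiv c(a)$, where
\[
c(a):=(a,-a^2/2).
\]

For $x\in S^1$ define $f_x^*\colon\bR^2\to\bR^2$ by
\[
f_x^*c=Jf(x)+f'(x)\cdot c.
\]
This is a similarity of ratio $f'(x)$. The chain rules for $N$ and $S$ say
that
\begin{equation}\label{eqChain}
(fg)_x^*=g_x^*\circ f_{g(x)}^*.
\end{equation}
We omit the base point when it is clear.

\begin{df}
The \emph{separation} of $f$ at $x$, relative to $c,\tilde c\in\bR^2$, is
\[
\Delta(f,x;c,\tilde c)=\frac{\|f_x^*c-\tilde c\|}{\sqrt{f'(x)}}.
\]
For $C\subset\bR^2$, let $\Delta_C(f)$ be its infimum over $x\in S^1$ and
$c,\tilde c\in C$.
\end{df}

\begin{lm}\label{lmSeparation}
We have $\Delta(f^{-1},f(x);\tilde c,c)=\Delta(f,x;c,\tilde c)$. Moreover,
for $u,v,f\in\Diff_+(S^1)$ and $z\in S^1$,
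\begin{equation}\label{eqConj}
\Delta\bigl(vfu^{-1},u(z);c,\tilde c\bigr)
=
\frac{\Delta\bigl(f,z;v_{f(z)}^*c,\,u_z^*\tilde c\bigr)}
{\sqrt{u'(z)\,v'(f(z))}}.
\end{equation}
\end{lm}

\begin{proof}
By \eqref{eqChain}, $(f^{-1})^*$ is the inverse of $f^*$. Thus
$\|(f^{-1})^*\tilde c-c\|=\|\tilde c-f^*c\|/f'(x)$, which gives the first
claim. For $w=vfu^{-1}$ we have $u^*w^*=f^*v^*$. Therefore
\[
\|w^*c-\tilde c\|=\|f^*v^*c-u^*\tilde c\|/u'(z).
\]
Now divide by the square root of $w'(u(z))=v'(f(z))f'(z)/u'(z)$.
\end{proof}

\section{Staircase diffeomorphisms}\label{secStair}

Let $(p_j)_{j\in\bZ}$ and $(q_j)_{j\in\bZ}$ be strictly increasing sequences
with $p_{j+d}=p_j+1$ and $q_{j+d}=q_j+1$ for some $d\geq2$. Let $P_+$ and
$P_-$ be their respective images in $S^1$. The associated \emph{staircase}
is the curve in $\bR^2$ formed by the segments
\[
[p_j,p_{j+1}]\times\{q_j\},
\qquad
\{p_j\}\times[q_{j-1},q_j].
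\]
We write $g^+=g$ and $g^-=g^{-1}$.

\begin{lm}\label{lmStair}
Let $a_+,a_-\in\bR$ and $\eta,R>0$. Let $U_\pm$ be the open
$\eta$-neighborhood of $P_\pm$. There is a real-analytic
$g\in\Diff_+(S^1)$ such that $|g(x)-q_j|<\eta$ for
$x\in[p_j+\eta,p_{j+1}-\eta]$, and such that for each sign $\epsilon$ the map
$s=g^\epsilon$ has the following properties.
\begin{enumerate}
\item If $x\notin U_\epsilon$, then
\[
s(x)\in U_{-\epsilon},\qquad s'(x)<\eta,\qquad
\|Js(x)-c(a_\epsilon)\|<\eta.
\]
\item If $s'(x)\leq1$ and $\|Js(x)\|\leq R$, then
\[
s'(x)<\eta,\qquad |Ns(x)-a_\epsilon|<\eta.
\]
\end{enumerate}
\end{lm}

\begin{proof}
The requirements define an open set in the $C^3$ topology. By trigonometric
approximation it suffices to find a smooth $g$.

Parametrize the staircase by $\sigma=x+y$. The parameters $\sigma_i$ of its
corners form a $2$-periodic discrete set. Let $L$ be large and put
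$\tau=1/L$. Define affine functions
\[
\theta_i(\sigma)=
\begin{cases}
-L+a_+(\sigma-\sigma_i),&\text{if the segment over }[\sigma_i,\sigma_{i+1}]
\text{ is horizontal},\\
\phantom{-}L-a_-(\sigma-\sigma_i),&\text{if it is vertical}.
\end{cases}
\]
Fix a smooth function $\chi$ which vanishes on $(-\infty,0]$, equals
$e^{-1/t}$ for small $t>0$, has $\chi'>0$ on $(0,1)$, and satisfies
$\chi(1-t)=1-\chi(t)$. Note that $0\leq\chi'\leq\chi''$ near $0$. In the
\emph{corner zone} $|\sigma-\sigma_i|\leq\tau/2$ set
\[
\theta=\theta_{i-1}
+\chi\Bigl(\frac12+\frac{\sigma-\sigma_i}{\tau}\Bigr)(\theta_i-\theta_{i-1}),
\]
and on the rest of $[\sigma_i,\sigma_{i+1}]$ set $\theta=\theta_i$. Then
$\theta$ is smooth and $2$-periodic.

Let $(x(\sigma),y(\sigma))$ be the curve which agrees with the staircase at
$\sigma=\sigma_0$ and satisfies
\[
\dot x=\frac1{1+e^\theta},\qquad \dot y=\frac{e^\theta}{1+e^\theta}.
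\]
As $L\to\infty$ it converges to the staircase, uniformly on compact sets.
Thus the increments $X,Y$ of $x,y$ over one period tend to $1$. The formula
$g(x(\sigma)/X)=y(\sigma)/Y$ defines an element of $\Diff_+(S^1)$, and
\begin{equation}\label{eqStairJets}
\begin{gathered}
g'=\frac XYe^\theta,\qquad Ng=X(1+e^\theta)\dot\theta,\\
(Ng)'=X^2(1+e^\theta)\bigl((1+e^\theta)\ddot\theta+e^\theta\dot\theta^2\bigr).
\end{gathered}
\end{equation}
We check the requirements for $s=g$ and large $L$. Those for $g^{-1}$ follow
by exchanging $x$ with $y$ and $\theta$ with $-\theta$.

For large $L$, points outside $U_+$ correspond to horizontal segments and
lie outside the corner zones. There $\theta=-L+O(1)$, $\dot\theta=a_+$ and
$\ddot\theta=0$. Together with the convergence to the staircase, this gives
the estimate for $|g(x)-q_j|$ and property~(1).

For (2), consider any sequence $L\to\infty$ and points at which $g'\leq1$
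and $\|Jg\|\leq R$. We must show that $g'\to0$ and $Ng\to a_+$ at these
points. By \eqref{eqStairJets}, $\theta$ is bounded above and
$\dot\theta,\ddot\theta$ are bounded along the sequence. Outside the corner
zones, the upper bound on $\theta$ excludes the vertical segments, and the
claim is clear on the horizontal ones.

In a corner zone, let $\theta_{\rm h}$ and $\theta_{\rm v}$ be the affine
functions of the adjacent horizontal and vertical segments, and put
$D=\theta_{\rm v}-\theta_{\rm h}$. By the symmetry of $\chi$,
\[
\theta=\theta_{\rm h}+\chi(t)D,
\qquad
t=\frac12\pm\frac{\sigma-\sigma_i}{\tau}\in[0,1].
\]
Here $D=2L+O(1)$ and $\dot D=O(1)$, and
\[
\dot\theta=a_+\pm\frac{\chi'(t)D}{\tau}+\chi(t)\dot D,
\qquad
\ddot\theta=\frac{\chi''(t)D}{\tau^2}\pm\frac{2\chi'(t)\dot D}{\tau}.
\]
The first formula shows that $\chi'(t)D/\tau$ is bounded. So the only
possible limit points of $t$ are $0$ and $1$. The upper bound on $\theta$
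excludes $1$. Hence $t\to0$ and $\theta\to-\infty$. The second formula shows
that $\chi''(t)D/\tau^2$ is bounded. Since $\chi'\leq\chi''$ near $0$, we get
$\chi'(t)D/\tau=O(\tau)$. Thus $\dot\theta\to a_+$, and the claim follows
from \eqref{eqStairJets}.
\end{proof}

\section{Combination of groups}\label{secComb}

\subsection{Admissible pairs}
Let $\Gamma\subset\Diff_+(S^1)$ be a countable group of real-analytic
diffeomorphisms.

\begin{df}
An open arc $I$ is \emph{$\Gamma$-tame} if the following hold.
\begin{enumerate}
\item[(T1)] The arcs $\gamma I$, for $\gamma\in\Gamma$, are pairwise
disjoint.
\item[(T2)] $\sum_{\gamma}\sup_I\gamma'<\infty$ and
$\sup_{\gamma}\sup_I\|J\gamma\|<\infty$.
\item[(T3)] For every $x\in I$, the closure $Z_\Gamma(x)$ of
$\{N\gamma(x):\gamma\in\Gamma\}$ has Lebesgue measure zero.
\end{enumerate}
\end{df}

Subarcs of tame arcs are tame. By the chain rule, so are their
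$\Gamma$-translates.

\begin{df}
Let $C\subset\bR^2$ be a ball centered at a point of the form $c(a)$. The
pair $(\Gamma,C)$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] $\Delta_C(\gamma)>0$ for $\gamma\neq1$, and
$\Delta_C(\gamma)\to\infty$ as $\gamma\to\infty$.
\item[(A2)] The union of the $\Gamma$-tame arcs is dense in $S^1$.
\end{enumerate}
\end{df}

The trivial group is admissible with any such ball.

\begin{prp}[Inductive step]\label{prpStep}
Let $(\Gamma,C)$ be admissible, let $h\in\Homeo_+(S^1)$, and let
$\delta,B>0$. There are a real-analytic $g\in\Diff_+(S^1)$ and a ball
$C_0\subset C$ such that, with $\widehat\Gamma=\langle\Gamma,g\rangle$:
\begin{enumerate}
\item $g$ is uniformly within $3\delta$ of $h$;
\item $\widehat\Gamma$ is the free product of $\Gamma$ and
$\langle g\rangle\cong\bZ$;
\item $\Delta_{C_0}(w)\geq B$ for all $w\in\widehat\Gamma\setminus\Gamma$;
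\item $(\widehat\Gamma,C_0)$ is admissible.
\end{enumerate}
\end{prp}

The proof occupies \S\S\ref{ssChoices}--\ref{ssTame}.

\subsection{Choice of the new generator}\label{ssChoices}
We make the choices in the following order.

\paragraph{\textbf{The corners.}}
Choose an increasing sequence $(t_j)$ with $t_{j+d}=t_j+1$, where $d\geq2$,
and $h(t_{j+1})-h(t_j)<\delta$. Choose sequences $(p_j)$ and $(q_j)$ as in
\S\ref{secStair}, with
\[
t_{j-1}<p_j<t_j,\qquad |q_j-h(t_j)|<\delta.
\]
We require that the $2d$ resulting points of $S^1$ lie in $\Gamma$-tame
arcs, belong to distinct $\Gamma$-orbits, and satisfy
\begin{equation}\label{eqNotOne}
\gamma'(p)\neq1\qquad\text{for all }p\in P_+\cup P_-\text{ and }\gamma\neq1.
\end{equation}
By (A1), no $\gamma\neq1$ is a rotation. By analyticity the equation
$\gamma'=1$ then has finitely many solutions. So at each choice only
countably many points of the open dense set in (A2) are excluded.

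\paragraph{\textbf{The neighborhoods.}}
Let $V(p)$ be the open arc of radius $r$ about $p\in P_+\cup P_-$. For small
$r$ these arcs are tame, and the arcs $\gamma V(p)$, indexed by all pairs
$(\gamma,p)$, are pairwise disjoint. For a single $p$ this is (T1). Suppose
that $p\neq q$ and that $\gamma_rV(p)$ meets $V(q)$ along a sequence
$r\to0$. By (T2), $\gamma_r(p)\to q$. By (T1), a tame arc about $q$ contains
at most one point of the orbit of $p$. Hence eventually $\gamma_r(p)=q$, a
contradiction.

Let $V_\pm$ be the union of the arcs about $P_\pm$, and put
$V=V_+\cup V_-$. By (T2) there is $K\geq1$ such that
\begin{equation}\label{eqK}
\sum_{\gamma\in\Gamma}\sup_V\gamma'\leq K,
\qquad
\|\gamma_x^*c\|\leq K\quad(\gamma\in\Gamma,\ x\in V,\ c\in C).
\end{equation}

\paragraph{\textbf{The leading terms.}}
Choose distinct real numbers $a_+,a_-,a_0$ with each $c(a_\alpha)$ in the
interior of $C$, and such that
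\begin{equation}\label{eqGeneric}
a_\epsilon\notin
\overline{\{N\gamma(p)+\gamma'(p)a_\alpha:\gamma\neq1\}}
\end{equation}
for all $\epsilon\in\{+,-\}$, $p\in P_\epsilon$ and $\alpha\in\{+,-,0\}$.
Almost every triple satisfies \eqref{eqGeneric}. Indeed, by
\eqref{eqNotOne} each equation $a_\epsilon=N\gamma(p)+\gamma'(p)a_\alpha$
defines a null set of triples. Since $\gamma'(p)\to0$ as $\gamma\to\infty$,
the remaining points of the closure lie in the null set $Z_\Gamma(p)$.

Let $C_\alpha$ be the ball of radius $\rho\leq1$ about $c(a_\alpha)$. By
(T2) and the identities $(N\gamma)'=S\gamma+\frac12(N\gamma)^2$ and
$\gamma''=\gamma'N\gamma$, the functions $N\gamma$ and $\gamma'$ are bounded
and Lipschitz on each $V(p)$, uniformly in $\gamma$. We may therefore take
$\rho$ small, and decrease $r$, so that $C_\alpha\subset C$ and the following
holds:
\begin{equation}\label{eqGap}
\bigl|(\gamma_x^*c)_1-a_\epsilon\bigr|\geq2\rho
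\qquad\text{if }x\in V_\epsilon,\ c\in C_\alpha,\
(\gamma,\alpha)\neq(1,\epsilon).
\end{equation}
The subscript $1$ denotes the first coordinate. The case $\gamma=1$ shows
that the three balls $C_\alpha$ are at mutual distance at least $\rho$.

\paragraph{\textbf{The strength of the contraction.}}
Set
\[
\ell(\gamma)=\max\Bigl\{\sup_V\gamma',\ \sup_V(\gamma^{-1})'\Bigr\},
\qquad
\mu(\gamma)=
\begin{cases}
\min\{\Delta_C(\gamma),\ell(\gamma)^{-1/2}\},&\gamma\neq1,\\
\rho,&\gamma=1.
\end{cases}
\]
Then $\mu(\gamma^{-1})=\mu(\gamma)\leq\ell(\gamma)^{-1/2}$ for all $\gamma$.
By (A1) and \eqref{eqK}, $\mu(\gamma)\to\infty$ as $\gamma\to\infty$, and
$\mu_0:=\inf\mu$ is positive.

Choose $0<\eta<\min\{r,\delta\}$ so small that
$t_j\in[p_j+\eta,p_{j+1}-\eta]$ for all $j$, and
\begin{equation}\label{eqEta}
(1+K)\eta\leq\rho,\qquad
2K\eta<1,\qquad
\mu_0\eta^{-1/2}\geq2,\qquad
\rho\mu_0^2\eta^{-1/2}\geq B.
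\end{equation}
Let $g$ be given by Lemma~\ref{lmStair} with $R=2K+\eta^{-1/2}$, and put
$U=U_+\cup U_-$. We have $|g(t_j)-h(t_j)|<2\delta$ for all $j$. By
monotonicity, Proposition~\ref{prpStep}(1) holds.

\subsection{Separation of reduced words}
A \emph{reduced word} of length $m\geq0$ is an expression
\begin{equation}\label{eqWord}
w=\gamma_ms_m\gamma_{m-1}\cdots\gamma_1s_1\gamma_0,
\qquad \gamma_i\in\Gamma,\quad s_i=g^{\epsilon_i},
\end{equation}
in which $\gamma_i\neq1$ whenever $0<i<m$ and $\epsilon_{i+1}=-\epsilon_i$.
Every element of $\widehat\Gamma$ is represented by such a word.

Fix $x\in S^1$. Let $x_i$ be the point to which $s_i$ is applied in the
evaluation of $w(x)$, and put $y_i=s_i(x_i)$. We call the letter $s_i$
\begin{itemize}
\item \emph{forward} if $x_i\notin U_{\epsilon_i}$;
\item \emph{backward} if $y_i\notin U_{-\epsilon_i}$;
\item \emph{neutral} otherwise.
\end{itemize}
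These cases are exclusive by Lemma~\ref{lmStair}(1). Passing from $(w,x)$ to
$(w^{-1},w(x))$ exchanges forward and backward letters.

\begin{lm}\label{lmPingPong}
If $i<m$ and $s_i$ is forward or neutral, then $s_{i+1}$ is forward.
Consequently, read in the order of application, the letters consist of some
backward letters, at most one neutral letter, and then some forward letters.
\end{lm}

\begin{proof}
We have $y_i\in U_{-\epsilon_i}$, so $x_{i+1}\in\gamma_iU_{-\epsilon_i}$.
This set meets $U_{\epsilon_{i+1}}$ only if $\gamma_i=1$ and
$\epsilon_{i+1}=-\epsilon_i$, which is excluded.
\end{proof}

\begin{lm}[The first letter dominates]\label{lmForward}
Let $v=\gamma_ms_m\cdots\gamma_js_j$, where $j\leq m$, and suppose that all
its letters are forward at a point $z$. Then
\[
v_z^*C\subset C_{\epsilon_j},
\qquad
v'(z)\leq\prod_{i=j}^m\Bigl(\eta\sup_V\gamma_i'\Bigr).
\]
\end{lm}

\begin{proof}
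Each $\gamma_i$ is applied at a point of $U\subset V$, and $s_i'<\eta$ at
the point where $s_i$ is applied. This gives the second claim. For $c\in C$
we have $(\gamma_is_i)^*c=Js_i+s_i'\cdot\gamma_i^*c$. By
Lemma~\ref{lmStair}(1) and \eqref{eqK}, this point is within
$\eta+K\eta\leq\rho$ of $c(a_{\epsilon_i})$. Thus
$(\gamma_is_i)^*C\subset C_{\epsilon_i}\subset C$, and the first claim
follows from \eqref{eqChain}.
\end{proof}

\begin{lm}\label{lmMain}
For every reduced word \eqref{eqWord} with $m\geq1$,
\[
\Delta_{C_0}(w)\geq\rho\,\eta^{-m/2}\prod_{i=0}^m\mu(\gamma_i).
\]
\end{lm}

\begin{proof}
Fix $x\in S^1$ and $c,\tilde c\in C_0$. Empty products of letters denote the
identity.

\emph{Case 1: no letter is neutral.} For some $0\leq j\leq m$, the letters
$s_1,\dots,s_j$ are backward and the others are forward. Write
$w=v\gamma_ju^{-1}$, where
\[
v=\gamma_ms_m\cdots\gamma_{j+1}s_{j+1},
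\qquad
u=\gamma_0^{-1}s_1^{-1}\cdots\gamma_{j-1}^{-1}s_j^{-1}.
\]
Put $z=u^{-1}(x)$. All letters of $u$ are forward at $z$, and all letters of
$v$ are forward at $\gamma_j(z)$. By Lemma~\ref{lmForward},
\[
u'(z)\,v'(\gamma_j(z))\leq\eta^m\prod_{i\neq j}\ell(\gamma_i),
\qquad
v^*c\in C_\alpha,\qquad u^*\tilde c\in C_{\tilde\alpha}.
\]
Here $\alpha=\epsilon_{j+1}$ if $j<m$ and $\alpha=0$ otherwise, while
$\tilde\alpha=-\epsilon_j$ if $j>0$ and $\tilde\alpha=0$ otherwise.

We claim that $\Delta(\gamma_j,z;v^*c,u^*\tilde c)\geq\mu(\gamma_j)$. If
$\gamma_j\neq1$, this holds because both points lie in $C$. If $\gamma_j=1$,
then $\alpha\neq\tilde\alpha$, since $w$ is reduced and $m\geq1$. The two
points are then at distance at least $\rho=\mu(1)$. The required bound now
follows from \eqref{eqConj}.

\emph{Case 2: the letter $s_j$ is neutral.} By Lemma~\ref{lmSeparation} we
may replace $(w,x)$ by $(w^{-1},w(x))$. We can thus assume that
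$s_j'(z)\leq1$, where $z=x_j$. Put $s=s_j$ and $\epsilon=\epsilon_j$, so
that $z\in V_\epsilon$ and $s(z)\in V$. Write
\[
w=(v\gamma_j)\,s\,(u\gamma_{j-1}^{-1})^{-1},
\]
where
\[
v=\gamma_ms_m\cdots\gamma_{j+1}s_{j+1},
\qquad
u=\gamma_0^{-1}s_1^{-1}\cdots\gamma_{j-2}^{-1}s_{j-1}^{-1}.
\]
Again $u$ and $v$ have only forward letters at the relevant points. Hence
\begin{equation}\label{eqOuter}
(u\gamma_{j-1}^{-1})'(z)\,(v\gamma_j)'(s(z))
\leq\eta^{m-1}\prod_{i=0}^m\ell(\gamma_i).
\end{equation}
Set
\[
b=(\gamma_j)_{s(z)}^*(v^*c),
\qquad
\tilde b=(\gamma_{j-1}^{-1})_z^*(u^*\tilde c).
\]
By \eqref{eqK} we have $\|b\|,\|\tilde b\|\leq K$. In view of
\eqref{eqConj} and \eqref{eqOuter}, it remains to show that
\begin{equation}\label{eqCorner}
\Delta(s,z;b,\tilde b)\geq\rho\,\eta^{-1/2}.
\end{equation}

If $\|Js(z)\|>R$, then $\|s^*b-\tilde b\|\geq R-2K=\eta^{-1/2}$. Since
$s'(z)\leq1$ and $\rho\leq1$, this gives \eqref{eqCorner}.

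Otherwise Lemma~\ref{lmStair}(2) applies. It gives $s'(z)<\eta$ and
\[
|(s^*b)_1-a_\epsilon|\leq\eta+K\eta\leq\rho.
\]
We have $u^*\tilde c\in C_{\tilde\alpha}$, where
$\tilde\alpha=-\epsilon_{j-1}$ if $j>1$ and $\tilde\alpha=0$ if $j=1$. Since
$w$ is reduced, $(\gamma_{j-1}^{-1},\tilde\alpha)\neq(1,\epsilon)$. By
\eqref{eqGap}, $|\tilde b_1-a_\epsilon|\geq2\rho$. Thus
$\|s^*b-\tilde b\|\geq\rho$, and \eqref{eqCorner} follows.
\end{proof}

By Lemma~\ref{lmMain} and \eqref{eqEta}, every reduced word with $m\geq1$
satisfies
\begin{equation}\label{eqGrowth}
\Delta_{C_0}(w)\geq B,
\qquad
\Delta_{C_0}(w)\geq\rho\,2^m\max_i\mu(\gamma_i).
\end{equation}
Since $\Delta_{C_0}(1)=0$, no such word represents the identity. This proves
parts (2) and (3) of Proposition~\ref{prpStep}. By the second inequality in
\eqref{eqGrowth}, an upper bound on $\Delta_{C_0}(w)$ bounds $m$ and confines
every $\gamma_i$ to a finite set. On $\Gamma$ itself we have
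$\Delta_{C_0}\geq\Delta_C$. Hence $(\widehat\Gamma,C_0)$ satisfies (A1).

\subsection{Tame arcs of the enlarged group}\label{ssTame}
It remains to prove (A2) for $\widehat\Gamma$.

\begin{lm}\label{lmFamily}
Let $I$ be a $\Gamma$-tame arc. Let $\cW$ be a set of reduced words all of
whose letters are forward at every point of $I$. Then \textup{(T2)} and
\textup{(T3)} hold on $I$ with $\cW$ in place of $\Gamma$.
\end{lm}

\begin{proof}
Put $K_I=\sum_{\gamma\in\Gamma}\sup_I\gamma'$. By Lemma~\ref{lmForward} and
\eqref{eqK},
\[
\sum_{w\in\cW}\sup_Iw'\leq K_I\sum_{m\geq0}(2K\eta)^m<\infty.
\]
A word $v$ as in Lemma~\ref{lmForward} has $v^*C\subset C$ and $v'\leq1$, so
$\|Jv\|\leq2\max_{c\in C}\|c\|\leq2K$. Writing $w=v\gamma_0$, we see that
$Jw$ is uniformly bounded on $I$. This proves (T2).

Fix $x\in I$. For a word \eqref{eqWord} and $j\leq m$, call
$\pi=s_j\gamma_{j-1}\cdots s_1\gamma_0$ its \emph{prefix of length $j$}, with
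$\pi=1$ for $j=0$. The point $\pi(x)$ lies in $I$ or in $V$, hence in a
$\Gamma$-tame arc. Writing $w=v\gamma_j\pi$, we have
\begin{equation}\label{eqPrefix}
Nw(x)=N\pi(x)+\pi'(x)\bigl[N\gamma_j(\pi(x))+\gamma_j'(\pi(x))\,\nu\bigr],
\qquad|\nu|\leq2K,
\end{equation}
where $\nu$ is a value of $Nv$. For $j\geq1$ the bracket is bounded by a
constant $K'$ independent of $w$ and $j$.

Fix $j_0\geq1$. Consider a sequence in $\cW$ along which $Nw(x)$ converges
to a number $\zeta$. After passing to a subsequence, one of the following
holds.
\begin{itemize}
\item The word is constant. There are only countably many such limits.
\item For some $j<j_0$ the prefix $\pi$ of length $j$ is constant, and
$\gamma_j\to\infty$. Then $\gamma_j'(\pi(x))\to0$, so
$\zeta\in N\pi(x)+\pi'(x)Z_\Gamma(\pi(x))$ by \eqref{eqPrefix}. These sets
form a countable family of null sets.
\item The prefix $\pi$ of length $j_0$ is constant. Then
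$|\zeta-N\pi(x)|\leq K'\pi'(x)$. As $\pi$ varies, these intervals have total
length at most $2K'K_I(2K\eta)^{j_0}$.
\end{itemize}
Letting $j_0\to\infty$ proves (T3).
\end{proof}

\begin{lm}\label{lmTame}
The following open arcs are $\widehat\Gamma$-tame:
\begin{enumerate}
\item[(a)] every $\Gamma$-tame arc disjoint from $\Gamma U$;
\item[(b)] every arc contained in $U_+\cap g^{-1}(U_-)$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $I$ be of type (a). The first letter of any reduced word is forward on
$I$, and hence all letters are, by Lemma~\ref{lmPingPong}. So (T2) and (T3)
follow from Lemma~\ref{lmFamily}. A word with $m\geq1$ maps $I$ into
$\gamma_mU$, which is disjoint from $I$. Together with (T1) for $\Gamma$,
this gives (T1).

Let $I$ be of type (b). Let $\cW_\epsilon$ consist of all reduced words
except those with $m\geq1$, $\gamma_0=1$ and $s_1=g^\epsilon$. The letters
of a word in $\cW_\epsilon$ are forward at every point of $U_\epsilon$, and
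\[
\widehat\Gamma=\cW_+\sqcup\cW_-g.
\]
Apply Lemma~\ref{lmFamily} to $\cW_+$ on $I$ and to $\cW_-$ on $g(I)$. The
chain rule then gives (T2) and (T3).

For (T1), suppose that $x,w(x)\in I$ for a reduced word $w$ with $m\geq1$.
No letter of $w$ is backward at $x$, so $w(x)\in\gamma_mU_{-\epsilon_m}$.
Since $w(x)\in U_+$, we get $\gamma_m=1$ and $s_m=g^{-1}$. A neutral letter
at $x$ can only be $s_1=g$. Hence $s_m$ is forward, which means that
$g(w(x))=x_m\notin U_-$. This contradicts $w(x)\in I$. Words with $m=0$ are
covered by (T1) for $\Gamma$.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{prpStep}]
Call a nonempty open arc \emph{bad} if it meets no $\widehat\Gamma$-tame
arc. Translates of bad arcs by $\widehat\Gamma$ are bad. We must show that
there are no bad arcs.

First, every bad arc $A$ lies in $\gamma U$ for some $\gamma\in\Gamma$.
Indeed, $A$ contains a $\Gamma$-tame arc by (A2). This arc is not of
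type~(a), so $A$ meets some $\gamma U$. The components of
$V\setminus\overline U$ are of type~(a), and they border each component of
$\overline U$ on both sides. The open arc $\gamma^{-1}A$ avoids them and
meets $U$, so it is contained in $U$.

Suppose now that bad arcs exist. Among those contained in $U$, choose one,
$A\subset U_\epsilon$, whose length exceeds half the supremum of their
lengths. Put $s=g^\epsilon$. Neither $A$ nor $s(A)$ meets
$U_+\cap g^{-1}(U_-)$, by Lemma~\ref{lmTame}(b). Therefore $s(A)$ is disjoint
from $U_{-\epsilon}$. By Lemma~\ref{lmStair}(1), $(s^{-1})'<\eta$ on $s(A)$,
so $|s(A)|\geq|A|/\eta$. The bad arc $s(A)$ equals $\gamma A'$ for some
$\gamma\in\Gamma$ and some bad arc $A'\subset U$. By \eqref{eqK} and
\eqref{eqEta},
\[
|A'|\geq\frac{|A|}{K\eta}>2|A|.
\]
This contradicts the choice of $A$. Hence (A2) holds for $\widehat\Gamma$.
\end{proof}

\subsection{Density: Theorem A}\label{ssThmA}

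\begin{thmA}
There is a free group $\Gamma\subset\Diff_+(S^1)$ of real-analytic
diffeomorphisms, of countably infinite rank, with the following properties.
\begin{enumerate}
\item $\Gamma$ is $C^0$-dense in $\Homeo_+(S^1)$.
\item $\Gamma$ acts freely and properly on $F^3(S^1)$.
\item $\Gamma$ is the full isometry group of a real-analytic $3$-rigid
geometric structure on $S^1$.
\item In the $C^0$ topology, $\Gamma$ is not a Lie group, and it is closed
neither in $\Homeo(S^1)$ nor in $\Diff(S^1)$.
\end{enumerate}
\end{thmA}

\begin{proof}
Let $(h_i)_{i\geq1}$ list a countable dense subset of $\Homeo_+(S^1)$, with
each element occurring infinitely often. Start with $\Gamma_0=\{1\}$ and the
unit ball $C^{(0)}$ about $c(0)$. Apply Proposition~\ref{prpStep}
successively with $h=h_i$, $\delta=1/i$ and $B=i$. We obtain admissible
pairs $(\Gamma_i,C^{(i)})$, with $\Gamma_i=\Gamma_{i-1}*\langle g_i\rangle$
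and $C^{(i)}\subset C^{(i-1)}$. The union $\Gamma$ of the $\Gamma_i$ is free
on the $g_i$, and the $g_i$ already form a dense set. This proves (1).

Choose $c\in\bigcap_iC^{(i)}$. If $\gamma\in\Gamma_i\setminus\Gamma_{i-1}$,
then $\Delta_{\{c\}}(\gamma)\geq i$. On each $\Gamma_i$, the function
$\Delta_{\{c\}}$ tends to infinity by (A1). Consequently
\begin{equation}\label{eqProper}
\Delta_{\{c\}}(\gamma)\longrightarrow\infty
\qquad\text{as }\gamma\to\infty\text{ in }\Gamma.
\end{equation}
Let $Q\subset F^3(S^1)$ be compact. If $\gamma Q$ meets $Q$, then at some
point $x$ the quantities $\gamma'(x)$, $1/\gamma'(x)$ and $\|J\gamma(x)\|$
are bounded in terms of $Q$. So is $\Delta(\gamma,x;c,c)$. By
\eqref{eqProper} there are finitely many such $\gamma$, and the action is
proper. Its stabilizers are finite subgroups of a free group, hence trivial.
This proves (2), and (3) follows from Proposition~\ref{prpTaut}.

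Finally, $\Gamma$ is countable and dense, so its closure contains rotations
which do not belong to it. It has no isolated points, so by Baire's theorem
it is not locally compact. This proves (4).
\end{proof}

\begin{cy}\label{cyProducts}
For every closed connected real-analytic manifold $W$, there is a
real-analytic rigid structure on $S^1\times W$ whose isometry group has
$C^0$-closure $\Homeo_+(S^1)\times\{1\}$. On $T^n$ there is one for which
the closure is $\Homeo_+(S^1)^n$.
\end{cy}

\begin{proof}
The $3$-jet of a product map determines the $3$-jets of its factors. Hence
the torsion-free groups $\Gamma\times\{1\}$ and $\Gamma^n$ act properly, and
so freely, on the bundles of $3$-frames. Apply Proposition~\ref{prpTaut}.
\end{proof}

\section{Lower orders of rigidity}\label{secOrder}

\subsection{Optimality: Theorem B}
We use the existence of a hyperbolic fixed point. The argument is the
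classical one of Sacksteder~\cite{Sacksteder}, with the word chosen at random
as in~\cite{DKN}.

\begin{lm}\label{lmHyperbolic}
Let $G\subset\Diff_+(S^1)$ be a group of smooth diffeomorphisms which is
dense in $\Homeo_+(S^1)$. Then some element of $G$ has a fixed point with
derivative in $(0,1)$.
\end{lm}

\begin{proof}
By density, two elements $f_1,f_2\in G$ map a closed arc $I$ onto disjoint
subarcs of its interior. The $2^j$ compositions of length $j$ in $f_1,f_2$
map $I$ onto disjoint subarcs. Choose indices $i_1,i_2,\dots$ independently
and uniformly in $\{1,2\}$, and put $w_j=f_{i_j}\cdots f_{i_1}$. The expected
value of $|w_j(I)|$ is at most $2^{-j}$. So there is a choice with
$\sum_{j\geq0}|w_j(I)|<\infty$.

Since $\log f_1'$ and $\log f_2'$ are Lipschitz, the oscillation of
$\log w_j'$ on $I$ is then bounded independently of $j$. As
$|w_j(I)|\to0$, we get $\sup_Iw_j'<1$ for large $j$. Such a $w_j$ maps $I$
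into itself and has the required fixed point.
\end{proof}

\begin{thmB}
Let $\phi$ be a smooth $k$-rigid geometric structure on $S^1$ with
$k\leq2$. Then $G=\Isom(S^1,\phi)\cap\Diff_+(S^1)$ is not dense in
$\Homeo_+(S^1)$.
\end{thmB}

\begin{proof}
Suppose that $G$ is dense, and take $f\in G$ as in
Lemma~\ref{lmHyperbolic}. By Sternberg's linearization
theorem~\cite{Sternberg}, there is a smooth coordinate $t\in(-1,1)$ near the
fixed point in which $f(t)=\lambda t$, with $0<\lambda<1$. All derivatives
below are taken in this coordinate.

By density, some $\gamma\in G$ maps $[-\frac12,\frac12]$ into $(-1,1)$ and is
neither convex nor concave there. So this interval contains points $z,z'$
with $\gamma''(z)=0$ and $\gamma''(z')\neq0$. The isometries
$\gamma_j=f^j\gamma f^{-j}$ satisfy
\[
\gamma_j(t)=\lambda^j\gamma(\lambda^{-j}t)
\qquad\text{for }|t|\leq\lambda^j/2.
\]
Their $2$-jets at $\lambda^jz$ converge to the $2$-jet of
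$t\mapsto\gamma'(z)t$ at $0$. Hence there are positively oriented $k$-frames
$b_j\to b$ with $\gamma_jb_j\to b'$.

By Proposition~\ref{prpGromov}, the $\gamma_j$ are isometries of a Riemannian
metric on the connected manifold of positively oriented $k$-frames. In
particular $\gamma_jb\to b'$. A sequence of isometries of a connected
Riemannian manifold which converges at one point has a subsequence which
converges smoothly on compact sets; see~\cite{MS}
and~\cite[Chapters I and VI]{KN}. Thus a subsequence of $(\gamma_j)$ is
bounded in $C^2$. This contradicts
$\gamma_j''(\lambda^jz')=\lambda^{-j}\gamma''(z')$.
\end{proof}

\subsection{A unimodular example: Theorem C}
Here we conjugate a group of translations by a nonsmooth homeomorphism, in
such a way that the chosen elements of finite order remain analytic. This is
an explicit instance of the conjugation method of Anosov and Katok~\cite{AK}.

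Write $T^3=(\bR/\bZ)\times(\bC/\bZ[i])$. Consider the Weierstrass function
\[
\psi(x)=\sum_{j\geq0}2^{-j}e^{2\pi i6^jx}.
\]
For $(r,t)\in(\bR/\bZ)^2$ define
\[
f_{r,t}(x,z)=\bigl(x+r,\ z+t+\psi(x+r)-\psi(x)\bigr).
\]
The map $(r,t)\mapsto f_{r,t}$ is a continuous injective homomorphism into
$\Homeo(T^3)$. Denote its image by $\mathcal T$.

Let $\Lambda=\bZ[\frac12]/\bZ$. Its endomorphism ring is the ring $\bZ_2$ of
$2$-adic integers. Fix $\kappa\in\bZ_2$ which is not rational, and set
\[
\Gamma=\{f_{r,\kappa r}:r\in\Lambda\}.
\]

\begin{thmC}
The group $\Gamma$ is the full isometry group of a real-analytic, unimodular,
$1$-rigid geometric structure on $T^3$. Its $C^0$-closure is $\mathcal T$.
The translations $f_{0,t}$ with $t\neq0$ are not isometries, and the
homeomorphism $f_{1/5,0}$ is not Lipschitz.
\end{thmC}

\begin{proof}
Let $r\in\Lambda$ have order $2^{m+1}$. Then $6^jr\in\bZ$ for $j>m$, and
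$6^mr\equiv\frac12$ modulo $\bZ$. Hence
\[
\psi(x+r)-\psi(x)=\sum_{j=0}^m2^{-j}\bigl(e^{2\pi i6^jr}-1\bigr)e^{2\pi i6^jx}
\]
is a trigonometric polynomial. So $\Gamma$ consists of real-analytic
volume-preserving diffeomorphisms. At every point, the derivative of this
polynomial has modulus at least
\[
4\pi\,3^m-4\pi\sum_{j<m}3^j\geq2\pi\,3^m.
\]
Since $\Lambda$ has finitely many elements of each order, $\Gamma$ acts
properly on $F^1(T^3)$. It acts freely already on $T^3$.
Proposition~\ref{prpTaut} gives the structure.

A character $(r,t)\mapsto e^{2\pi i(n_1r+n_2t)}$ which is trivial on
$\{(r,\kappa r):r\in\Lambda\}$ satisfies $n_1+n_2\kappa=0$ in $\bZ_2$. Hence
$n_1=n_2=0$, and $\Gamma$ is dense in the compact group $\mathcal T$. The
only element of $\Gamma$ with $r=0$ is the identity, so $f_{0,t}$ is not an
isometry for $t\neq0$.

Finally, $6^j\equiv1$ modulo $5$, so
\[
\psi(x+\tfrac15)-\psi(x)=(e^{2\pi i/5}-1)\psi(x).
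\]
The Fourier coefficient of $\psi$ at the frequency $6^j$ is $2^{-j}$, which
is not $O(6^{-j})$. Therefore $\psi$ is not Lipschitz, and neither is
$f_{1/5,0}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} D.~V. Anosov and A.~B. Katok,
\emph{New examples in smooth ergodic theory. Ergodic diffeomorphisms},
Trans. Moscow Math. Soc. \textbf{23} (1970), 1--35.

\bibitem{DKN} B.~Deroin, V.~Kleptsyn and A.~Navas,
\emph{Sur la dynamique unidimensionnelle en r\'egularit\'e interm\'ediaire},
Acta Math. \textbf{199} (2007), 199--262.

\bibitem{Erickson} J.~W. Erickson,
\emph{A Myers--Steenrod type theorem for Cartan geometries},
arXiv:2612.10007.

\bibitem{FM} C.~Frances and K.~Melnick,
\emph{Topology of automorphism groups of parabolic geometries},
Geom. Topol. \textbf{23} (2019), 135--169; arXiv:1703.10922.

\bibitem{Gromov} M.~Gromov,
\emph{Rigid transformations groups},
G\'eom\'etrie diff\'erentielle (Paris, 1986), Travaux en Cours 33,
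Hermann, 1988, 65--139.

\bibitem{KN} S.~Kobayashi and K.~Nomizu,
\emph{Foundations of differential geometry}, Vol.~I, Interscience, 1963.

\bibitem{Ferrand} J.~Lelong-Ferrand,
\emph{Geometrical interpretations of scalar curvature and regularity of
conformal homeomorphisms},
Differential geometry and relativity, Reidel, 1976, 91--105.

\bibitem{Maskit} B.~Maskit,
\emph{Kleinian groups}, Springer, 1988.

\bibitem{MS} S.~B. Myers and N.~E. Steenrod,
\emph{The group of isometries of a Riemannian manifold},
Ann. of Math. \textbf{40} (1939), 400--416.

\bibitem{Nomizu} K.~Nomizu,
\emph{On the group of affine transformations of an affinely connected
manifold},
Proc. Amer. Math. Soc. \textbf{4} (1953), 816--823.

\bibitem{Sacksteder} R.~Sacksteder,
\emph{Foliations and pseudogroups},
Amer. J. Math. \textbf{87} (1965), 79--102.

\bibitem{Schoen} R.~Schoen,
\emph{On the conformal and CR automorphism groups},
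Geom. Funct. Anal. \textbf{5} (1995), 464--481.

\bibitem{Sternberg} S.~Sternberg,
\emph{Local $C^n$ transformations of the real line},
Duke Math. J. \textbf{24} (1957), 97--102.

\end{thebibliography}
\end{document}
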